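\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\case}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{The Domination Game:\\ Characterizing the Forests that Attain the 3/5 Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{domination game}, Dominator and Staller take turns choosing vertices of a graph, each of which must dominate something new. Dominator wants a short game and Staller a long one. On an isolate-free forest with $n$ vertices, optimal play is known to take at most $3n/5$ moves if Dominator starts, and at most $(3n+2)/5$ moves if Staller starts. Henning and L\"owenstein constructed a family of trees attaining the first bound, and conjectured that it contains every component of every extremal forest. We prove their conjecture, and also determine all forests attaining the second bound. The proof is self-contained and uses no computation.
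\end{abstract}

\section{Introduction}

The domination game of Bre\v{s}ar, Klav\v{z}ar and Rall \cite{BKR} is a contest over the size of a dominating set. It can be pictured as follows.

{\em A park authority and a contractor take turns placing radio beacons at the junctions of a branching network of trails. A beacon covers its own junction and the adjacent ones, and every new beacon must extend the coverage. The contractor is paid per beacon. The authority knows that, if it starts, it need never pay for more than three fifths of the junctions. On which networks can the contractor collect that much?}

\paragraph{The problem.}
Let $G$ be an \emph{isolate-free} graph, that is, one without isolated vertices. A vertex \emph{dominates} itself and its neighbors. Dominator and Staller alternately play vertices, each dominating some previously undominated vertex, until all of $G$ is dominated. Dominator minimizes the number of moves and Staller maximizes it. The length of the game under optimal play is $\gamma_D(G)$ if Dominator starts and $\gamma_S(G)$ if Staller starts.

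\begin{definition}
A \emph{basic forest} is obtained from a nonempty forest, whose vertices are called \emph{hubs}, by attaching two pendant paths of length $2$ to every hub. An \emph{expansion} deletes a leaf and attaches three pendant paths of length $2$ to its neighbor, which is then called \emph{expanded}. The family $\F$ consists of the forests obtained from basic forests by any number of expansions.
\end{definition}

The trees in $\F$ are those of Henning and L\"owenstein \cite{HL}, who describe them as \emph{2-wings} joined at their \emph{gluing vertices} (our hubs). They proved that these trees satisfy $\gamma_D=3n/5$ and proposed the converse.

\begin{conjecture}[\cite{HL}]\label{conj}
If an isolate-free $n$-vertex forest $G$ satisfies $\gamma_D(G)=3n/5$, then every component of $G$ belongs to $\F$.
\end{conjecture}

\paragraph{Previous approaches.}
Kinnersley, West and Zamani \cite{KWZ} conjectured the bounds $\gamma_D\le 3n/5$ and $\gamma_S\le(3n+2)/5$. Bujt\'as \cite{B} introduced the method of assigning values to vertices, and proved the bounds for forests without two leaves at distance $4$. Schmidt \cite{S} enlarged this class, Marcus and Peleg \cite{MP} treated all isolate-free forests, and Versteegen \cite{V} treated all isolate-free graphs. For minimum degree at least $2$, Portier and Versteegen \cite{PV} lowered the constant to $10/17$.

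Less is known about equality. Bre\v{s}ar, Klav\v{z}ar, Ko\v{s}mrlj and Rall \cite{BKKR} found the extremal trees on at most $20$ vertices by computer and gave infinite families. Further constructions appear in \cite{HL,S,V}. To our knowledge Conjecture~\ref{conj} has remained open.

\paragraph{Motivating example.}
Take a $4$-cycle $vxyz$, attach a leaf to each of $x$ and $y$, and attach two pendant paths of length $2$ to $v$. This graph has $10$ vertices, and its four leaves require four moves other than $v$ and $z$. Staller can ensure that $v$ and $z$ are played as well. If Dominator opens with $z$, she plays $v$. Otherwise she plays $z$, and then $v$ if it is still unplayed; two other moves of Dominator cannot dominate all three neighbors of $v$ other than $z$. So the game lasts $6=3n/5$ moves.

Here $z$ gives Staller a spare move that Dominator cannot take away. The heart of our proof is that this cannot happen in an extremal forest. There a spare vertex separates its neighbors, and the resulting branches would have to satisfy incompatible congruences modulo $5$.

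\paragraph{Our contributions.}
We settle the case of equality in both bounds of \cite{MP}.

\begin{theorem}\label{main}
Let $G$ be an isolate-free forest with $n>0$ vertices.
\begin{enumerate}
\item[(a)] $\gamma_D(G)\le 3n/5$, with equality if and only if $G\in\F$.
\item[(b)] $\gamma_S(G)\le(3n+2)/5$, with equality if and only if $G$ has a vertex $v$ such that $G-v\in\F$ and all neighbors of $v$ are hubs of $G-v$.
\end{enumerate}
\end{theorem}

What is new is the necessity of the two conditions. We derive the inequalities again because we need them for a larger class of intermediate positions.

Several tools are borrowed. The values $3$ and $2$ come from \cite{B}, and keeping some dominated vertices at value $3$ comes from \cite{MP}. Undoing an expansion is a reduction used in \cite{MP,V}. As in \cite{V}, we let Staller pass. Discounting a dominated vertex next to a pendant path follows \cite{S,V}, and our value $1$ resembles the orange vertices of \cite{PV,V}.

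Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:strategy} describes Dominator's bookkeeping, and Section~\ref{sec:analysis} analyzes it and proves Conjecture~\ref{conj}. Section~\ref{sec:attain} completes the proof of Theorem~\ref{main}.

\section{Notation and Preliminaries}\label{sec:prelim}

\paragraph{Positions.}
A \emph{position} is an isolate-free forest whose vertices are \emph{white} (undominated) or \emph{blue} (dominated), with no two blue vertices adjacent. To dominate a set of vertices, we color it blue, delete all edges between blue vertices, and then delete all isolated vertices. Every vertex $v$ of a position $P$ is a legal move, and $Pv$ denotes the result of playing it. A vertex keeps all its neighbors as long as it is white. An uncolored forest is regarded as an all-white position.

We allow Staller to pass, and passes are not counted. The length of the game with Dominator or Staller to move is then given by $D(\emptyset)=S(\emptyset)=0$ and
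\[
D(P)=1+\min_v S(Pv),\qquad S(P)=\max\{D(P),\ 1+\max_v D(Pv)\}.
\]
Clearly $\gamma_D(G)\le D(G)$ and $\gamma_S(G)\le S(G)$. We write $A+B$ for a disjoint union, and $I$ for the position with one white and one blue vertex. Part (a) below is the Continuation Principle of \cite{KWZ}; for unions see also \cite{DKR}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] Dominating additional vertices increases neither $D$ nor $S$.
\item[(b)] $D(A+B)\le D(A)+S(B)$ and $S(A+B)\le S(A)+S(B)$.
\item[(c)] $D(A+I)\ge D(A)+1$ and $S(A+I)\ge S(A)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part is an induction on the number of white vertices.

(a) Let $P'$ arise from $P$ by dominating more vertices. Every Staller move in $P'$ is available in $P$. Dominator copies to $P'$ his optimal move $v$ in $P$. If $v$ is absent from $P'$, then $P'$ arises from $Pv$ by dominating more vertices, and $D(P')\le S(Pv)<D(P)$.

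(b) Dominator starts optimally in $A$; if $A$ is empty, use $D(B)\le S(B)$. After a Staller move, apply the first inequality with the part she played in as $A$.

(c) A Dominator move in $I$ yields $1+S(A)\ge1+D(A)$. All other moves, and passes, are copied between $A$ and $A+I$.
\end{proof}

\paragraph{Structural notations.}
From now on, a \emph{leaf} is a \emph{white} vertex of degree $1$, and a \emph{stub} is a blue vertex of degree $1$.
\begin{itemize}
\item A \emph{support} is a neighbor of a leaf, and a \emph{bud} is a white support.
\item The \emph{rim} of a bud is the set of its neighbors other than its leaf. A bud with $v$ in its rim is a bud \emph{of} $v$. A bud with rim $\{v\}$ is a \emph{loop} of $v$.
\item A \emph{single} is a white vertex without white neighbors. A \emph{pair} is a two-vertex component of the subgraph induced by the white vertices. A pair is \emph{free} if it contains no leaf.
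\item A component is \emph{final} if it consists of a single and stubs. Any move finishes it.
\item A bud is \emph{idle} if its rim consists of blue non-supports. A move on an idle bud or on its leaf is an \emph{idle move}.
\end{itemize}
A position is \emph{reduced} if no two leaves are adjacent or have a common neighbor, and no vertex has three loops. Moves create no new leaves, supports or loops, so reduced positions stay reduced.

An idle move $v$ is no better for Staller than a pass. Indeed, dominating just the bud turns $P$ into $Pv+I$, so Lemma~\ref{basic} gives
\begin{equation}\label{idle}
1+D(Pv)\le D(P).
\end{equation}

\begin{lemma}[cf.\ \cite{MP,V}]\label{triplet}
Let $P^*$ be obtained from $P$ by replacing three loops of a vertex $a$, together with their leaves, by one leaf $\lambda$ adjacent to $a$. Then $D(P)\le D(P^*)+3$ and $S(P)\le S(P^*)+3$.
\end{lemma}
\begin{proof}
First suppose that $a$ is blue, and let $P^\circ$ have one loop in place of $\lambda$. We show by induction that $D$ and $S$ exceed their values on $P^*$ by at most $1$ on $P^\circ$. By Lemma~\ref{basic}(a), Dominator never needs $\lambda$ in $P^*$, since $a$ is at least as good. For a move at $a$, use $P^\circ a=P^*a+I$. A Staller move on the loop or its leaf gives $P^*\lambda$. All other moves are copied.

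The same induction applies to $P$, where $Pa=P^*a+I+I+I$. If Staller plays one of the three loops or its leaf, Dominator plays a second loop. These two moves lead to $R^\circ$, where $R$ is $P^*$ with $a$ dominated. The total is at most $2+S(R)+1\le S(P^*)+3$.
\end{proof}

\section{The strategy}\label{sec:strategy}

\subsection{Outline}

We give every vertex a value of at most $3$, and aim to remove $5$ points per move on average. Staller's moves will remove at least $3$, so Dominator looks for moves removing $7$. Blue vertices cannot always be valued at $2$: a blue vertex with two loops needs three moves, and hence all $15$ points of its five-vertex path. We therefore distinguish components in which the discount is safe from those in which it has to be secured by a nearby bud.

\begin{definition}
A \emph{state} is a reduced position in which every blue vertex is declared \emph{high} or \emph{low}, and every component is declared \emph{settled} or \emph{open}, subject to Definitions~\ref{settled} and~\ref{open}. White and high vertices have \emph{value} $3$. Low vertices have value $2$, with one exception: in a settled component, a low stub has value $1$ if its neighbor is a single that is not a leaf.

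The sum of the values is $p(P)$. The \emph{gain} of a move is the decrease in $p$.
\end{definition}

\subsection{Settled components}

Given a set $E$ of buds, call a vertex a \emph{$k$-vertex} if it lies in the rims of exactly $k$ members of $E$. A nonempty set $E$ is an \emph{obstruction} if
\begin{itemize}
\item each rim of $E$ consists of exactly one $2$-vertex and any number of $3$-vertices, and
\item no blue $3$-vertex has a loop (in $E$ or outside it).
\end{itemize}
For example, two loops of the same vertex form an obstruction.

\begin{definition}\label{settled}
In a settled component, no two supports are adjacent, and every obstruction has a high vertex in one of its rims.
\end{definition}

Thus a blue vertex with at most one bud may always be made low in a settled component.

\subsection{Open components}

In an open component, each low vertex \emph{owns} some of its buds; ownership is part of the state. A low vertex is \emph{double} if it has no loop and owns two buds.

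A bud is \emph{live} if its rim contains no support and no high vertex. A live bud is \emph{inner} if its rim has exactly one white vertex. An inner bud is \emph{blocked} if it is not a loop and all low vertices in its rim are double. A \emph{cluster} is a component of the graph formed by the live buds and the white vertices in their rims.

\begin{definition}\label{open}
An open component satisfies the following conditions.
\begin{description}
\item[$\mathcal O_1$.] Every low vertex is a non-support and owns one or two buds. An owned bud is idle and has only one owner. Every bud whose rim is entirely low is owned.
\item[$\mathcal O_2$.] If a vertex owns two buds, then either exactly one of them is a loop and all low vertices in the rim of the other have loops, or the vertex is double and each of the two rims contains a vertex that is not double.
\item[$\mathcal O_3$.] If a cluster contains a loop, then all low vertices in its rims have loops.
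\item[$\mathcal O_4$.] Every cluster contains at most one blocked bud.
\end{description}
\end{definition}

Any reduced position becomes a state if all components are declared open and all blue vertices high.

A white vertex is \emph{active} if it has at least two live buds, at least one of them inner. A \emph{flaw} of an open component is an active vertex or two adjacent supports. Dominator will work on flaws as long as there are any, and will declare a component settled once it has none.

\section{Analysis}\label{sec:analysis}

\subsection{Results of Staller moves}

The \emph{standard update} after a move is as follows. In a settled component, new blue vertices are low, and all resulting components are settled. In an open component, new blue vertices are high and all resulting components are open, with two adjustments:
\begin{itemize}
\item an owned bud that gets dominated becomes the low vertex of a settled copy of $I$;
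\item a low vertex that has lost all the buds it owned becomes high.
\end{itemize}
We use this update unless stated otherwise.

\begin{claim}\label{staller}
Every non-idle move leads to a state and gains at least $3$ points. In an open component it gains at least the total value of the deleted vertices. In a settled component an idle move also leads to a state, unless it removes a loop of a low vertex that retains at least three buds.
\end{claim}
\begin{proof}
A non-idle move never removes a loop of a surviving low vertex.

In a settled component, a new obstruction without high vertices could only arise from a low $3$-vertex losing its loop. No value increases. A played vertex of value $2$ lowers the value of a neighbor, and a played vertex of value $1$ deletes its neighbor. So the gain is at least $3$.

In an open component, no bud becomes live, inner or owned, no vertex becomes low or double, and clusters only shrink or split. An owner that is made high leaves no bud with an entirely low rim unowned. Hence $\mathcal O_1$--$\mathcal O_4$ persist. Each dominated owned bud gains $1$, which pays for raising its owner. If the played vertex is low, then a bud it owns gains $1$ with no owner to raise.
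\end{proof}

In particular, a move of gain $3$ in an open component deletes only the played vertex.

\subsection{Slack}

For a state $P$ define
\[
\sigma(P)=p(P)-5D(P),\qquad \tau(P)=p(P)-5S(P).
\]
Both are congruent to $p(P)$ modulo $5$. If a move of gain $g$ leads to a state $P'$, then
\begin{equation}\label{dom}
\sigma(P)\ge g-5+\tau(P').
\end{equation}
By \eqref{idle}, with $g_v$ denoting the gain of $v$,
\begin{equation}\label{sta}
\tau(P)=\min\bigl(\{\sigma(P)\}\cup\{g_v-5+\sigma(Pv): v\text{ is not idle}\}\bigr).
\end{equation}
By Lemma~\ref{basic}(b),
\begin{equation}\label{sum}
\sigma(A+B)\ge\sigma(A)+\tau(B).
\end{equation}

\subsection{Settling a component}

\begin{lemma}\label{obstr}
In an open component, every obstruction has a rim vertex that is high, a support, or active. Hence an open component without flaws may be declared settled.
\end{lemma}
\begin{proof}
Suppose that an obstruction $E$ has no such rim vertex, so that all its buds are live. We construct an infinite walk that never immediately retraces an edge, which is impossible in a forest.

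A white rim vertex has at least two buds in $E$. It is not active, so each of these has another white vertex in its rim. This gives the walk if some rim vertex is white.

Otherwise all rim vertices are low and every bud of $E$ is owned. We maintain that the walk enters a vertex $t$ from a bud $e\in E$, where either $t$ owns $e$, or $t$ is a $3$-vertex owning only one bud. Start with any $e\in E$ and its owner. If $t$ has a bud $e'\ne e$ in $E$ that it does not own, continue through $e'$ to its owner.

If it has none, then $t$ is a $2$-vertex and owns both of its buds $e,e'\in E$. The other vertices in these two rims are blue $3$-vertices, so they have no loops. By $\mathcal O_2$, the vertex $t$ is double and the rim of $e'$ contains a vertex $t'$ that is not double. Then $t'$ is a $3$-vertex owning only one bud, and we continue through $e'$ to $t'$.
\end{proof}

\begin{corollary}\label{cut}
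Let $v$ be a non-idle move in an open component $K$, and let $Q$ be a component of $K-v$ containing no flaw of $K$. Suppose that the neighbor $w$ of $v$ in $Q$ is white or a support. After $v$ is played, what remains of $Q$ may be declared settled, with $w$ low.
\end{corollary}
\begin{proof}
If $w$ is a support, it has no bud in $Q$. So an obstruction without high vertices in what remains of $Q$ was already an obstruction before the move, with only white and low rim vertices. None of them was active or a support, contradicting Lemma~\ref{obstr}.
\end{proof}

\subsection{Dominator moves}

The \emph{branches} at a vertex $\rho$ of a component $K$ are the components of $K-\rho$.

\begin{lemma}\label{good}
Let $K$ be an open component, rooted at a vertex $\rho$ that is not a leaf. Let $Q$ be $K$ or a branch at $\rho$. In the latter case assume that $\rho$ is not a bud and has no live bud. If $Q$ contains a flaw, then Dominator has a move in $Q$ that gains at least $7$ points from vertices of $Q$.
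\end{lemma}
\begin{proof}
\case{Case 1:} $Q$ contains an active vertex. Its cluster lies in $Q$. Choose a white vertex $v$ of this cluster as follows: a vertex with a loop if there is one; otherwise the white vertex of the blocked bud if there is one; otherwise any active vertex. Then $v$ is active, since it has an inner bud, and without a second live bud these two would form the whole cluster.

If $v$ has at least four inner buds, play $v$. Each inner bud ends up in a copy of $I$, which we settle with a low blue vertex. The gain is at least $3+4$.

Otherwise play a live bud of $v$, chosen as follows.
\begin{enumerate}
\item[(i)] If $v$ has two loops, play one. If it has exactly one, play another live bud, an inner one if possible.
\item[(ii)] If $v$ has no loop and at most two inner buds, play so that exactly one inner bud remains.
\item[(iii)] If $v$ has no loop and three inner buds, play an inner bud, the blocked one if there is one.
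\end{enumerate}
Make $v$ low, and let it own its remaining inner buds. The gain is at least $3+3+1$.

Condition $\mathcal O_1$ holds by construction. Condition $\mathcal O_2$ follows from $\mathcal O_3$ in (i), and from $\mathcal O_4$ in (iii). Condition $\mathcal O_3$ persists because $v$ has a loop whenever its cluster had one. Finally, every new inner bud is a bud of $v$, and by acyclicity these lie in different clusters after the move. They can be blocked only if $v$ is double, and in that case no old blocked bud of the cluster survives. So $\mathcal O_4$ persists.

\case{Case 2:} $Q$ contains no active vertex. Play a deepest support $v\in Q$ having a child $w$ that is a support. This deletes $v$ and its leaf. The subtree of $w$ contains no flaw, so Corollary~\ref{cut} lets us make $w$ low. The gain is at least $3+3+1$.
\end{proof}

None of these moves is a leaf. When $Q$ is a branch, they do not make $\rho$ low, settle its component, or make any of its buds owned.

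\begin{theorem}\label{bound}
Every state $P$ satisfies $\sigma(P)\ge0$ and $\tau(P)\ge-2$.
\end{theorem}
\begin{proof}
We use induction on the number of vertices. The second inequality follows from the first by \eqref{sta} and Claim~\ref{staller}. By \eqref{dom}, the first holds whenever some move gains at least $7$.

By Lemmas~\ref{obstr} and~\ref{good} we may assume that all components are settled, since settling does not increase $p$. A final component has value at least $5$ and takes one move, so by \eqref{sum} we may assume that there is none. In each case below the earlier cases are excluded, and the move leads to a state by Claim~\ref{staller}. To \emph{play a pair} is to play one of its vertices, which deletes both.

\case{Case 1:} The white vertices induce a subgraph with a component $W$ of at least three vertices. Play the neighbor in $W$ of an end vertex of $W$. This gains at least $3+3+1$.

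\case{Case 2:} There is a single $w$. It has a neighbor $b$ that is not a stub. If $b$ is also adjacent to another single, to a free pair, or to two buds, then playing $b$ gains at least $2+3+2$. (A vertex of a free pair drops to value $1$.) Otherwise the neighbors of $b$ are $w$ and one bud $x$. Then $w$ is not a leaf, since supports are not adjacent. Playing $x$ lets $b$ drop to value $1$, for a gain of at least $7$.

\case{Case 3:} A stub is adjacent to a pair. Playing the pair gains at least $8$, so in fact $\sigma(P)\ge1$.

\smallskip
Now all white vertices lie in pairs, and all blue vertices have degree at least $2$. Call a move a \emph{fork} if it gains at least $6$ and leaves two components that each contain a stub adjacent to a pair. A fork suffices. Indeed, any reply leaves one of these components untouched, and Case 3 applies to it. Hence $\tau\ge-1$ after the fork, and $\sigma(P)\ge0$.

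\case{Case 4:} A pair has two neighbors of degree $2$. Playing it is a fork.

\smallskip
Call a pair \emph{exceptional} if it contains a loop of a low vertex with at least four buds.

\case{Case 5:} Some non-exceptional pair can be played without leaving a stub adjacent to a bud. This gains at least $6$. Every reply is a vertex of a pair, a blue vertex of degree at least $2$, or a stub adjacent to a free pair. Each of these gains at least $4$, so $\tau\ge-1$ after the move.

\case{Case 6:} Every non-exceptional pair has exactly one neighbor of degree $2$, and the other pair adjacent to that neighbor contains a bud. Then there is no free pair. For if $q$ were its neighbor of degree $2$, the other pair at $q$ would violate this condition.

Suppose that a vertex $u$ has at least four buds. If $u$ is low, it has at most one loop, so in any case at least three of its buds are non-exceptional. Playing $u$ gains at least $2+4$ and is a fork.

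Otherwise the buds of any component form an obstruction, which has a high rim vertex $h$. If $h$ has degree $3$, then playing $h$ gains at least $3+3$ and is a fork. If $h$ has degree $2$, play one of its buds and make $h$ low, gaining at least $7$.
\end{proof}

\subsection{Tight states}

Call a state \emph{tight} if $\sigma=0$. Its value is then divisible by $5$ and cannot be lowered by changing the declarations. By \eqref{dom}, \eqref{sta} and Theorem~\ref{bound}, no move in a tight state gains more than $7$. Moreover, every move of gain $7$ has a non-idle reply of gain $3$ that leads to a tight state. We call two such moves a \emph{tight round}.

\begin{lemma}\label{comp}
Every component of a tight state is tight.
\end{lemma}
\begin{proof}
Let the state be $K+R$, with $\sigma(K)>0$. If $\sigma(K)\ge3$, then $\sigma(K+R)\ge\sigma(K)+\tau(R)\ge1$. If $\sigma(K)\in\{1,2\}$, then $\tau(K)\ge1$, because $\tau(K)\ge-2$ and $\tau(K)\equiv\sigma(K)\pmod 5$. Hence $\sigma(K+R)\ge\sigma(R)+\tau(K)\ge1$.
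\end{proof}

\subsubsection{Sparse components}

\begin{lemma}\label{sparse}
Let $K$ be a tight settled component with no high vertex and no vertex having two buds. Then $K$ is final.
\end{lemma}
\begin{proof}
The hypotheses other than tightness persist under all moves. Take a smallest counterexample $K$. By Lemma~\ref{comp}, a tight round leaves only final components, and in these every vertex of value $2$ is a support.

Consider the reply in such a round. As it gains exactly $3$, it is either a stub of value $2$ whose neighbor $z$ drops to value $2$, or a single, and no other value changes. In the first case $z$ is a bud. It has no further white neighbor, and any further blue neighbor would be a support adjacent to $z$. In the second case all neighbors of the single remain supports. So after any move of gain $7$, one component has one of the following forms, and all others are final:
\begin{enumerate}
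\item[(A)] a path consisting of a stub, a bud and a leaf;
\item[(B)] a single that is not a leaf, whose neighbors are all supports, together with their leaves.
\end{enumerate}

Suppose that Case 1 of Theorem~\ref{bound} applies to $W$. Make the move described there, choosing a bud if $W$ contains one. Some vertex $w\in W$ drops to value $2$, and $w$ is not a support. So $w$ is the stub in (A). Then $W$ contains a bud, the move was also a bud, and $w$ had two buds, a contradiction.

Hence all white vertices are singles or lie in pairs. Since no move gains $8$, no stub is adjacent to a pair, and no blue vertex is adjacent to two singles.

Suppose that there is a single $w$, and let $b$ be a neighbor that is not a stub. If $b$ is adjacent to a vertex $z$ of a free pair $zz'$, play $b$, gaining $7$. Now $z'$ is adjacent to the stub $z$ and to a non-stub, so its component is neither final nor of the form (A) or (B). Otherwise the neighbors of $b$ are $w$ and one bud. Play that bud, gaining $7$. The stub in (A) would have had two buds, and a support in (B) would have been adjacent to two singles. So neither form occurs, a contradiction.

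Hence there are no singles and no stubs, and $K$ contains a bud. Play it, gaining at least $6$. Afterwards no stub is adjacent to a bud. A reply on a pair gains at least $6$. A blue vertex of degree at least $2$ is adjacent to a free pair, and gains at least $5$. The remaining replies are stubs adjacent to a vertex $z$ of a free pair $zz'$, and these gain at least $4$. If $z'$ is adjacent to a stub, such a reply gains at least $5$. If not, it leaves a non-final component, and so $\sigma\ge1$ by minimality. Thus $\tau\ge0$ after Dominator's move, and $\sigma(K)\ge1$.
\end{proof}

\subsubsection{Spare vertices}

The following notions apply to vertices of open components. A bud of $v$ is \emph{plain} (for $v$) if its rim contains no support other than possibly $v$. A vertex is \emph{firm} if it has two plain buds, or is a support adjacent to another support. A vertex is \emph{clear} if none of its buds is owned. White vertices and supports are always clear. As long as no leaf is played, no bud becomes plain and no vertex becomes firm.

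\begin{definition}
A vertex $b$ of an open component is \emph{spare} if one of the following holds.
\begin{description}
\item[$\mathcal S_1$.] $b$ is high, clear and not firm.
\item[$\mathcal S_2$.] $b$ is white, is neither a leaf nor a support, and has no plain bud. All its white neighbors are firm, and it has a firm, clear neighbor of value $3$.
\end{description}
\end{definition}

\begin{theorem}\label{spare}
Let $P$ be a tight state.
\begin{enumerate}
\item[(a)] No open component contains a clear vertex $v$ of value $3$ that has two plain buds and whose play deletes another vertex of value $3$. In particular, no support in an open component has two plain buds.
\item[(b)] $P$ has no spare vertex.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove both parts by induction on the number of vertices.

(a) Playing such a vertex $v$ gains at least $6$ and leads to a state $P'$. The two plain buds become high supports without buds, lying in different components $A_1,A_2$. Each of them satisfies $\mathcal S_1$, and still does after any reply of gain at most $4$. By induction and \eqref{sta},
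\[
\sigma(A_i)\ge1,\qquad \tau(A_i)\ge-1 .
\]
We claim that $\tau(P')\ge0$, which gives the contradiction $\sigma(P)\ge1$. Replies of gain at least $5$ are harmless in \eqref{sta}, and so are replies of gain $4$, which leave a spare vertex. A reply of gain $3$ leads to $A+R$, where $A$ is one of $A_1,A_2$ and $R$ has a spare vertex. If $\tau(A)\ge1$, then $\sigma(A+R)\ge\sigma(R)+\tau(A)\ge2$. Otherwise $\tau(A)\in\{-1,0\}$, so $\sigma(A)\ge4$ by congruence, and $\sigma(A+R)\ge\sigma(A)+\tau(R)\ge2$. This proves the claim.

(b) Suppose that $b$ is spare. By Lemma~\ref{comp} we may assume that $P$ is connected. Root it at $b$, and note that $b$ has no live bud. Observe first that
\begin{equation}\label{direct}
\text{playing a firm, clear neighbor of $b$ of value $3$ cannot delete $b$.}
\end{equation}
Indeed, if the neighbor is a support, the move would gain at least $9$; otherwise (a) applies.

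\case{Step 1: Dominator has a move of gain $7$ in some branch at $b$.}
Every flaw lies in a branch, so Lemma~\ref{good} supplies the move unless $P$ has no flaw. Suppose that it has none. Under $\mathcal S_1$, the vertex $b$ has at most one bud. We could then settle $P$ and make $b$ low, contradicting tightness.

Under $\mathcal S_2$, statement \eqref{direct} shows that $b$ has at least two white neighbors. Let $w$ be one. As no supports are adjacent, $w$ has two buds. If one of its buds has another white vertex $t$ in its rim, play that bud and make $t$ low by Corollary~\ref{cut}. Otherwise all live buds of $w$ are inner, so there is at most one. Keep one bud of $w$, the live one if it exists, and play another. Make $w$ low, owning the kept bud. Conditions $\mathcal O_1$--$\mathcal O_4$ persist, and either way the gain is at least $7$.

\smallskip
Consider any move provided by Lemma~\ref{good} in a branch, or by the last paragraph, and complete it to a tight round. By induction, the resulting state has no spare vertex. Staller's reply is not a leaf in an open component, since by (a) its support would then satisfy $\mathcal S_1$.

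\case{Step 2: The reply is $b$, and $b$ has at least two white neighbors in $P$.}
Suppose that $\mathcal S_1$ holds. Dominator's move does not delete $b$, since it gains only $7$. If $b$ survived the round, it would still satisfy $\mathcal S_1$. So the reply deletes $b$, and must therefore be $b$ itself. Suppose that $b$ had only one neighbor $w$ in $P$. The reply makes $w$ high and clear, so $w$ is firm after the round and hence was firm in $P$. This contradicts \eqref{direct}.

Suppose that $\mathcal S_2$ holds. By \eqref{direct}, $b$ has at least two white neighbors. Assume that $b$ is still white after the round. We show that it still satisfies $\mathcal S_2$.

Let $w$ be a neighbor that is still white. If $w$ was a support adjacent to another support, it still is, as no leaf was played. If $w$ had two plain buds, it still has them, because a dominated one would now satisfy $\mathcal S_1$. So $w$ is firm. Next take a neighbor that was white in $P$ and lies outside the branch of Dominator's move. It is now white and firm, or else high and clear, and then firm because it is not spare. Thus $\mathcal S_2$ still holds, a contradiction.

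So $b$ is dominated in the round. If it survived, it would satisfy $\mathcal S_1$. Dominator's move cannot delete it, since it has a white neighbor in another branch. Hence the reply is $b$.

\case{Step 3: Counting modulo $5$.}
Let $Q$ be a branch not containing Dominator's move. Its value does not change in the round, because $b$ is clear and no further points are gained. After the round, $Q$ is a union of components of a tight state, so $p(Q)\equiv0\pmod5$ by Lemma~\ref{comp}. Since $p(P)\equiv0$ and $b$ has value $3$, the branch containing Dominator's move has value $2$ modulo $5$ in $P$.

This applies to each of the moves we considered, so they all lie in the same branch. By Lemma~\ref{good}, no other branch contains a flaw. By Step 2, one of the other branches starts at a white neighbor $w$ of $b$. When Staller plays $b$, Corollary~\ref{cut} lets us make $w$ low. This lowers the value of a tight state, a contradiction.
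\end{proof}

\subsection{Analysis conclusion}

In a forest of $\F$, no two supports are adjacent. The forest is basic exactly when no vertex has three loops, and in a basic forest the vertices with two buds are the hubs.

\begin{theorem}\label{upper}
Every isolate-free forest $G$ with $n>0$ vertices satisfies $D(G)\le3n/5$ and $S(G)\le(3n+2)/5$. If $D(G)=3n/5$, then $G\in\F$.
\end{theorem}
\begin{proof}
We use induction on $n$. By Lemma~\ref{basic}(a), the bounds for smaller forests also hold for smaller positions. The bound on $S$ follows from that on $D$, because every move deletes a vertex.

If $G$ has a two-vertex component, then $D(G)\le3(n-2)/5+1<3n/5$. If two leaves have a common neighbor, playing it gives $D(G)\le1+(3(n-3)+2)/5<3n/5$. If a vertex has three loops, Lemma~\ref{triplet} gives $D(G)\le D(G^*)+3\le3n/5$. Equality then implies $G^*\in\F$, and $G$ is an expansion of $G^*$.

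So assume that $G$ is reduced, and regard it as an open state of value $3n$. Theorem~\ref{bound} gives the inequality. Suppose that $G$ is tight. By Lemma~\ref{comp} and induction, we may assume that $G$ is a tree. We need the following statement.

\begin{quote}
$(*)$ Let $U$ be an open component without low vertices that remains after a tight round in $G$. Then $U$ is basic when its colors are ignored, its blue vertices are hubs, and its loops are loops of $G$.
\end{quote}
The blue vertices of $U$ are clear, hence firm by Theorem~\ref{spare}. So they have degree at least $2$, and coloring them white creates no new leaf. Since $U$ is tight, Lemma~\ref{basic}(a) and induction show that the uncolored tree is in $\F$. It has no adjacent supports, so every blue vertex is a non-support with two buds. All supports are therefore white and have the same degree as in $G$. Hence no vertex has three loops, and $(*)$ follows.

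\case{Case 1:} Some vertex $c$ has two loops. By Theorem~\ref{spare}(a), $c$ is not a support. Dominator plays one of the loops and makes $c$ low, as in Lemma~\ref{good}. Let $s$ be the reply in a tight round.

Suppose that $s\ne c$. Only $s$ is deleted, so $s$ is not a support. Nor is it a leaf, since its support would then be spare. Every neighbor of $s$ other than $c$ becomes high and clear, so it is firm after the round and was firm in $G$. In particular, $s$ has no plain bud. As $c$ is also firm in $G$, the vertex $s$ satisfies $\mathcal S_2$ in $G$, contradicting Theorem~\ref{spare}.

So $s=c$. The other loop ends up in a copy of $I$. By $(*)$, all other components are basic and were attached to $c$ at hubs. Hence $G$ is basic.

\smallskip
From now on no vertex of $G$ has two loops, so no component as in $(*)$ can remain after a tight round. Consequently, a move of gain $7$ cannot leave an open component without low vertices: the reply deletes only one of its vertices, and some of it would remain.

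\case{Case 2:} $G$ has an active vertex. Its inner buds are loops, so Lemma~\ref{good} plays a bud $x$ that is not a loop and makes one rim vertex of $x$ low. Any other rim vertex of $x$ is left in an open component without low vertices, a contradiction.

\case{Case 3:} $G$ has adjacent supports but no active vertex. Since $5\mid n$, the tree is not a four-vertex path. So we can root it at a non-leaf $\rho$ that is either not a support or adjacent to two supports. Lemma~\ref{good} plays a support $v$. If $v\ne\rho$, the parent of $v$ is left in an open component without low vertices. If $v=\rho$, Corollary~\ref{cut} applies to two of its children, and the gain is at least $8$. Both are impossible.

\case{Case 4:} $G$ has no flaw. Declare it settled. If a vertex has two buds, then neither is a loop, as the vertex is not active. Playing one of them gains at least $3+3+1+1$, which is impossible. So no vertex has two buds, and Lemma~\ref{sparse} gives a contradiction.
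\end{proof}

\section{Attaining the bounds}\label{sec:attain}

For trees with no vertex dominated in advance, the next lemma is due to Henning and L\"owenstein \cite{HL}. We include a proof of the form we need.

\begin{lemma}\label{lower}
Let $G\in\F$ have $n$ vertices, and let any set of hubs be dominated in advance. If Dominator starts, Staller can force at least $3n/5$ moves without passing.
\end{lemma}
\begin{proof}
Call the hubs and the expanded vertices \emph{major}. If there are $k$ of them, then $n=5k$ and there are $2k$ leaves. The leaves require $2k$ moves on non-major vertices. So it suffices to show that Staller can get every major vertex played.

Ignore the edges between hubs, and root each remaining tree at its hub. A non-hub is \emph{intact} if neither it nor any of its descendants is dominated. Staller maintains that, before each Dominator move, every unplayed major vertex has at least two intact children. An intact major vertex has three.

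A move at $z$ can reduce the number of intact children of an unplayed vertex only if that vertex is an ancestor of $z$, and only by one. Among the ancestors so affected, all but the highest were intact, and they retain two. Thus after Dominator's move at most one unplayed major vertex has only one intact child, and this vertex is not intact.

Staller plays it if it exists. Otherwise she plays an unplayed major vertex whose ancestors have all been played. In both cases the move is legal, and the vertex is a hub or is not intact. So the move spoils only its own children, and the invariant is restored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) and the inequality in (b) follow from Theorem~\ref{upper} and Lemma~\ref{lower}. If $G$ has a vertex $v$ as in (b), Staller opens with $v$ and follows Lemma~\ref{lower}. This forces $1+3(n-1)/5=(3n+2)/5$ moves.

Conversely, let $\gamma_S(G)=(3n+2)/5$. By Theorem~\ref{upper}, some move $v$ satisfies $D(Gv)=3(n-1)/5$. This move deletes only $v$, and $F=G-v$ belongs to $\F$. Suppose that a neighbor $z$ of $v$ is not a hub of $F$. By Lemma~\ref{basic}(a), the position obtained from $F$ by dominating only $z$ also has $D=3(n-1)/5$.

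Apply the replacement of Lemma~\ref{triplet} to this position as long as possible. Each step undoes an expansion, removes five vertices and lowers $D$ by at most $3$. It never removes $z$, which is blue. We reach a reduced position whose uncolored forest is in $\F$, and which is tight as an open state with $z$ high.

In this forest $z$ is not expanded, since otherwise a deepest expanded vertex among $z$ and its descendants would have three loops. So $z$ is a stub or a support, and in neither case is it adjacent to a support. Hence $z$ satisfies $\mathcal S_1$, contradicting Theorem~\ref{spare}.
\end{proof}

\section{Conclusions}

Theorem~\ref{main} proves Conjecture~\ref{conj} and identifies the extremal forests for both starting players. In particular, a forest with $\gamma_D=3n/5$ has exactly $2n/5$ leaves, and it can be recognized by undoing expansions until a basic forest remains.

We have not classified the extremal graphs that contain cycles. Allowing the hubs to induce an arbitrary graph is not enough: the $5$-cycle and the graph in our motivating example are extremal and do not arise in this way. In that example $z$ satisfies $\mathcal S_2$, so Theorem~\ref{spare} itself fails on graphs with cycles. A classification for all graphs would have to describe the ways in which a spare vertex can survive on a cycle.

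\begin{thebibliography}{10}

\bibitem{BKKR} B.~Bre\v{s}ar, S.~Klav\v{z}ar, G.~Ko\v{s}mrlj and D.~F.~Rall. Domination game: extremal families of graphs for 3/5-conjectures. \emph{Discrete Appl. Math.} 161 (2013), 1308--1316.

\bibitem{BKR} B.~Bre\v{s}ar, S.~Klav\v{z}ar and D.~F.~Rall. Domination game and an imagination strategy. \emph{SIAM J. Discrete Math.} 24 (2010), 979--991.

\bibitem{B} Cs.~Bujt\'as. Domination game on forests. \emph{Discrete Math.} 338 (2015), 2220--2228.

\bibitem{DKR} P.~Dorbec, G.~Ko\v{s}mrlj and G.~Renault. The domination game played on unions of graphs. \emph{Discrete Math.} 338 (2015), 71--79.

\bibitem{HL} M.~A.~Henning and C.~L\"owenstein. Domination game: extremal families for the 3/5-conjecture for forests. \emph{Discuss. Math. Graph Theory} 37 (2017), 369--381.

\bibitem{KWZ} W.~B.~Kinnersley, D.~B.~West and R.~Zamani. Extremal problems for game domination number. \emph{SIAM J. Discrete Math.} 27 (2013), 2090--2107.

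\bibitem{MP} N.~Marcus and D.~Peleg. The domination game: proving the 3/5 conjecture on isolate-free forests. arXiv:1603.01181.

\bibitem{PV} J.~Portier and L.~Versteegen. Progress towards the 1/2-conjecture for the domination game. arXiv:2301.05202.

\bibitem{S} S.~Schmidt. The 3/5-conjecture for weakly $S(K_{1,3})$-free forests. arXiv:1507.02875.

\bibitem{V} L.~Versteegen. A proof of the 3/5-conjecture in the domination game. arXiv:2212.04527.

\end{thebibliography}

\end{document}
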